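\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,url}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bQ}{\overline{\mathbb Q}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\gal}{\operatorname{Gal}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Dobrowolski's exponent in the relative Lehmer problem]{Dobrowolski's exponent in the Lehmer problem over the maximal abelian extension of $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

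\begin{abstract}
We show that a nonzero algebraic number of degree $D$ over the maximal abelian extension of $\Q$ is either a root of unity or has height at least $c(\varepsilon)D^{-1}(\log 2D)^{-3-\varepsilon}$, for every $\varepsilon>0$. Up to $\varepsilon$, this is the exponent of Dobrowolski's theorem over $\Q$. It improves on the exponent $4$ of Amoroso and Delsinne. We reduce the bound to the existence of many primes $p$ such that $p-1$ has a very large prime factor. These primes are supplied by the recent Poisson--Dirichlet law for shifted primes.
\end{abstract}
\maketitle

\section{Introduction}

Lehmer's problem \cite{Leh} asks whether the product of the degree and the height of an algebraic number is either zero or bounded away from zero. The main general result in this direction was obtained by Dobrowolski \cite{Dob}, who proved such a bound up to the cube of the logarithm of the degree.

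To state it, fix an algebraic closure $\bQ$ of $\Q$. We write $\mu\subset\bQ^\times$ for the group of roots of unity and $\h$ for the absolute logarithmic Weil height. By Kronecker's theorem, $\h$ is positive on $\bQ^\times\setminus\mu$.

\begin{theorem}[Dobrowolski \cite{Dob}]\label{thm:dob}
There is a constant $c>0$ such that every $\alpha\in\bQ^\times\setminus\mu$ of degree $d$ over $\Q$ satisfies
$$\h(\alpha)\geq\frac{c}{d}\left(\frac{\log\log 5d}{\log 2d}\right)^3.$$
\end{theorem}

Let $\Qab=\Q(\mu)$ be the maximal abelian extension of $\Q$. The \emph{relative degree} of an algebraic number $\alpha$ is
$$D(\alpha)=[\Qab(\alpha):\Qab].$$
It is at most the degree of $\alpha$ over $\Q$, and it can be much smaller. The \emph{relative Lehmer conjecture} predicts that $D(\alpha)\h(\alpha)$ is bounded away from zero on $\bQ^\times\setminus\mu$.

The case $D(\alpha)=1$ was proved by Amoroso and Dvornicich \cite{ADv}, and its optimal constant was found by Okazaki \cite{Oka}. For arbitrary $D=D(\alpha)$, Amoroso and Zannier \cite{AZ} obtained the analogue of Theorem \ref{thm:dob} with exponent $13$ in place of $3$. Amoroso and Delsinne \cite{ADe} sharpened it to
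\begin{equation}\label{eq:AD}
\h(\alpha)\geq\frac{c}{D}\,\frac{(\log\log 5D)^3}{(\log 2D)^4};
\end{equation}
see also the recent explicit bound of Rovera \cite{Rov}. The results of \cite{AZ,ADe} hold over the maximal abelian extension of any number field.

The extra logarithm in \eqref{eq:AD} is caused by ramification. Dobrowolski's proof uses the Frobenius congruence at about $(\log d)^2$ small primes, and all of these may ramify in the abelian part of $\Q(\alpha)$. This left open the question of whether the exponent $3$ persists over $\Qab$. Our main result answers it up to an arbitrarily small loss.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is a constant $c(\varepsilon)>0$ such that every $\alpha\in\bQ^\times\setminus\mu$ satisfies
$$\h(\alpha)\geq\frac{c(\varepsilon)}{D(\log 2D)^{3+\varepsilon}},$$
where $D=D(\alpha)$.
\end{theorem}

We deduce it from a statement relating heights to the factorization of shifted primes. For an integer $n\geq2$, let $P^+(n)$ be its largest prime factor. We call a real number $\theta\in(1/2,1)$ \emph{admissible} if
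$$\liminf_{x\to\infty}\frac{\log x}{x}\,\#\{p\text{ prime}:3\leq p\leq x,\ P^+(p-1)>p^\theta\}>0.$$

\begin{theorem}\label{thm:transfer}
If $\theta$ is admissible, there is a constant $c_\theta>0$ such that every $\alpha\in\bQ^\times\setminus\mu$ satisfies
$$\h(\alpha)\geq\frac{c_\theta}{D(\log 2D)^{1+2/\theta}},$$
where $D=D(\alpha)$.
\end{theorem}

Fouvry \cite{Fou} proved that some $\theta>2/3$ is admissible, which already gives an exponent below $4$. The Poisson--Dirichlet law for shifted primes, conjectured by Ford, Konyagin and Luca \cite{FKL} and proved in a recent preprint of OpenAI \cite{OAI}, implies that every $\theta\in(1/2,1)$ is admissible (Theorem \ref{thm:PD}). We use that preprint without reproving it. It enters only in the passage from Theorem \ref{thm:transfer} to Theorem \ref{thm:main}.

Theorem \ref{thm:main} bounds the number of factors of a polynomial over $\Qab$ in terms of its logarithmic Mahler measure $m(F)$.

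\begin{corollary}\label{cor:factors}
Let $F\in\Z[X]$ have degree $n\geq1$ and let $\varepsilon>0$. Counted with multiplicity, the number of monic irreducible factors of $F$ in $\Qab[X]$, other than $X$ and the $X-\xi$ with $\xi\in\mu$, is at most
$$c(\varepsilon)^{-1}(\log 2n)^{3+\varepsilon}\,m(F).$$
\end{corollary}

We do not reach $\varepsilon=0$, nor the factor $(\log\log 5d)^3$ of Theorem \ref{thm:dob}, and the relative Lehmer conjecture remains open. The case $\varepsilon=0$ would follow from the expected lower bound for the number of Sophie Germain primes (Remark \ref{rem:SG}). An exponent smaller than $3$ would improve Dobrowolski's theorem itself.

The proof compares two estimates for a family of Galois orbits over $\Qab$. The first is of the type underlying the equidistribution of small points \cite{Bil,FRL}. It says that orbits of small height cannot be very close to each other at the finite places. The second says that certain orbits built from $\alpha$ are $p$-adically close. The choice of these orbits depends on the ramification index $e_p$ of $p$ in the field of definition of the orbit of $\alpha$.
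\begin{itemize}
\item If $e_p=1$, we use a Frobenius conjugate of $\alpha^p$, as in \cite{Dob}.
\item If $e_p$ is small but larger than $1$, we use the conjugates of $\alpha$ under inertia, for many such primes at once.
\item If $e_p$ exceeds a multiple of $\log D$, we use the conjugates of $\alpha^p$ under inertia, and a single prime is enough.
\end{itemize}
The separation of primes by ramification and the congruence for the last case come from \cite{ADv,AZ,ADe}. The three cases miss a range of intermediate values of $e_p$. However, a tame ramification index divides $p-1$, so it cannot lie in that range when $p-1$ has a very large prime factor.

Section \ref{sec:prelim} collects what we need on heights, on Galois orbits over $\Qab$ and on shifted primes. Section \ref{sec:proof} treats the three cases and combines them to prove the results above. The Archimedean inequality used there is proved in the appendix.

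\section{Preliminaries}\label{sec:prelim}

\subsection{Heights and local distances}
We refer to \cite{BG} for the basic theory. For a place $v$ of a number field $K$, let $|\cdot|_v$ be the absolute value extending the usual real or $p$-adic one, and put $n_v=[K_v:\Q_v]/[K:\Q]$. The numbers $n_v$ above a given place of $\Q$ add up to $1$, and
$$\h(z)=\sum_v n_v\log\max(1,|z|_v)\qquad(z\in K).$$
For $z,w\in K$, set
$$\delta_v(z,w)=\frac{|z-w|_v}{\max(1,|z|_v)\max(1,|w|_v)}.$$
We have $\delta_v\leq1$ when $v$ is finite. For $z\neq w$, the product formula gives
\begin{equation}\label{eq:product}
\sum_v n_v\log\delta_v(z,w)=-\h(z)-\h(w).
\end{equation}

Given disjoint finite sets $Y,Z\subset K$ and a prime $p$, we define
$$\langle Y,Z\rangle_p=-\sum_{v\mid p}n_v\sum_{y\in Y}\sum_{z\in Z}\log\delta_v(y,z)
\quad\text{and}\quad
\langle Y,Z\rangle=\sum_p\langle Y,Z\rangle_p.$$
These quantities are symmetric, nonnegative and independent of $K$.

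For a finite place $v$ and $F\in K[X]$, let $|F|_v$ be the largest absolute value of a coefficient of $F$. This norm is multiplicative by Gauss's lemma. Hence, if $|F|_v=1$ and $F$ has degree $D$ and roots $y_1,\ldots,y_D\in K$, then
\begin{equation}\label{eq:gauss}
\prod_{i=1}^D\delta_v(y_i,w)=\frac{|F(w)|_v}{\max(1,|w|_v)^D}\qquad(w\in K).
\end{equation}

\begin{lemma}\label{lem:close}
Let $F,G\in K[X]$ have degree $D$ and simple roots, forming sets $Y,Z\subset K$. If $v$ is a finite place with $|F|_v=1$, then
$$\prod_{y\in Y}\prod_{z\in Z}\delta_v(y,z)\leq|F-G|_v^D.$$
\end{lemma}

\begin{proof}
For $z\in Z$ we have $|F(z)|_v=|(F-G)(z)|_v\leq|F-G|_v\max(1,|z|_v)^D$. Apply \eqref{eq:gauss} and multiply over $z$.
\end{proof}

\subsection{Galois orbits over $\Qab$}
From now on, an \emph{orbit} is an orbit of $\gal(\bQ/\Qab)$ in $\bQ^\times\setminus\mu$. An orbit $Z$ is the set of roots of a monic irreducible polynomial $F_Z\in\Qab[X]$. We denote by $L_Z$ the abelian number field generated by the coefficients of $F_Z$, and we put
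$$\h(Z)=\sum_{z\in Z}\h(z)>0.$$
For $\alpha\in Z$ we have $\#Z=D(\alpha)$ and $\h(Z)=D(\alpha)\h(\alpha)$.

If $\xi\in\mu$ and $n\geq1$, then $\xi Z$ and $Z^n=\{z^n:z\in Z\}$ are orbits. If $g\in\gal(\Qab/\Q)$, the roots of $g(F_Z)$ form an orbit $gZ$, with the same cardinality, height and field of definition as $Z$. It depends only on the restriction of $g$ to $L_Z$, and it equals $Z$ exactly when this restriction is trivial. Moreover
$$g(\xi Z)=g(\xi)\,gZ\quad\text{and}\quad g(Z^n)=(gZ)^n.$$

The inertia group $I_p\subset\gal(\Qab/\Q)$ consists of the automorphisms that fix all roots of unity of order prime to $p$. The number
$$e_p(Z)=\#\{gZ:g\in I_p\}$$
is the ramification index of $p$ in $L_Z$. We say that $Z$ is \emph{reduced} if
\begin{enumerate}[(i)]
\item $\#Z^n=\#Z$ for every $n\geq1$;
\item $e_p(Z)\leq e_p(\xi Z)$ for every prime $p$ and every $\xi\in\mu$.
\end{enumerate}
The next two lemmas adapt the reductions of Rausch \cite{Rau} and of Amoroso and Dvornicich \cite{ADv}.

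\begin{lemma}\label{lem:reduced}
For every orbit $Z$ there is a reduced orbit $Z'$ with $\#Z'\leq\#Z$ and $\h(Z')=\h(Z)$.
\end{lemma}

\begin{proof}
Suppose that $\#Z^n<\#Z$. Take $\alpha\in Z$ and put $k=[\Qab(\alpha):\Qab(\alpha^n)]>1$. The norm of $\alpha$ in this extension is $\alpha^k$ times a root of unity, so $\alpha^k\in\Qab(\alpha^n)$. Since $\alpha$ has degree at most $k$ over $\Qab(\alpha^k)$, we get $\Qab(\alpha^k)=\Qab(\alpha^n)$. Thus $\#Z^k=\#Z/k$ and $\h(Z^k)=\h(Z)$. After finitely many such steps we may assume (i).

Multiplication by $\xi\in\mu$ preserves (i), the cardinality and the height. The number $e_p(\xi Z)$ depends only on the $p$-primary component of $\xi$, because $I_p$ fixes the other components. For each $p$, choose a root of unity $\xi_p$ of $p$-power order that minimizes $e_p(\xi_pZ)$, taking $\xi_p=1$ when $e_p(Z)=1$. Only finitely many $\xi_p$ differ from $1$, and $Z'=(\prod_p\xi_p)Z$ is reduced.
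\end{proof}

Let $\mu_n$ denote the group of $n$-th roots of unity. The \emph{conductor} of $Z$ is the least $f\geq1$ such that $L_Z\subset\Q(\mu_f)$. A prime $p$ divides $f$ if and only if $e_p(Z)>1$. For an odd prime $p\mid f$, put
$$H_p=\gal(\Q(\mu_f)/\Q(\mu_{f/p})).$$
If $p^a$ exactly divides $f$, the image of $I_p$ in $\gal(\Q(\mu_f)/\Q)$ is cyclic of order $p^{a-1}(p-1)$. The group $H_p$ is all of this image when $a=1$, and is its subgroup of order $p$ when $a\geq2$.

\begin{lemma}\label{lem:many}
Let $Z$ be a reduced orbit of conductor $f$, let $p\mid f$ be an odd prime, and put $n=\#\{\tau Z^p:\tau\in H_p\}$. Then either $n=p$, or $n=e_p(Z)$ and $n$ divides $p-1$.
\end{lemma}

\begin{proof}
Let $p^a$ exactly divide $f$. By (i) we have $F_{Z^p}=\prod_{z\in Z}(X-z^p)\in L_Z[X]$, so $\tau Z^p$ makes sense for $\tau\in H_p$. Let $\tau$ generate the stabilizer of $Z^p$ in $H_p$, and let $s$ be its order. We claim that
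\begin{equation}\label{eq:stab}
e_p(Z)\leq p^{a-1}(p-1)/s.
\end{equation}
This is clear if $s=1$. Otherwise, the equality $(\tau Z)^p=Z^p$ shows that $\tau Z$ meets $\eta Z$ for some $\eta\in\mu_p$, and so $\tau Z=\eta Z$. As $\tau$ is a nontrivial element of $H_p$, the homomorphism $\xi\mapsto\tau(\xi)/\xi$ maps $\mu_{p^a}$ onto $\mu_p$. Choose $\xi\in\mu_{p^a}$ with $\tau(\xi)/\xi=\eta^{-1}$. The orbit $\xi Z$ is defined over $\Q(\mu_f)$ and fixed by $\tau$. Hence $e_p(\xi Z)\leq p^{a-1}(p-1)/s$, and \eqref{eq:stab} follows from (ii).

If $a=1$, then $n=(p-1)/s\geq e_p(Z)$ by \eqref{eq:stab}. The opposite inequality holds because $\tau Z$ determines $\tau Z^p$. This is the second alternative.

If $a\geq2$, the minimality of $f$ shows that $H_p$ does not fix $Z$. The stabilizer of $Z$ in the cyclic image of $I_p$ therefore has order prime to $p$, and $e_p(Z)\geq p^{a-1}$. By \eqref{eq:stab} we cannot have $s=p$. So $s=1$ and $n=p$.
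\end{proof}

\subsection{Shifted primes}
For an odd prime $p$, let $q_1(p)\geq q_2(p)\geq\cdots$ be the prime factors of $p-1$, listed with multiplicity and followed by $1$'s.

\begin{theorem}[OpenAI \cite{OAI}]\label{thm:PD}
Let $p$ be uniformly distributed among the primes in $[3,x]$. As $x\to\infty$, the finite-dimensional distributions of the sequence $(\log q_j(p)/\log(p-1))_{j\geq1}$ converge to those of the Poisson--Dirichlet law of parameter $1$.
\end{theorem}

Only the first coordinate is needed. Under the Poisson--Dirichlet law it has a continuous distribution, and it exceeds $\theta\in(1/2,1)$ with probability $\log(1/\theta)$. So the primes with $P^+(p-1)>p^\theta$ have relative density $\log(1/\theta)$, and every $\theta\in(1/2,1)$ is admissible.

\section{Proof of the main result}\label{sec:proof}

We begin with an upper bound for the proximity of several orbits at the finite places. It takes the place of the auxiliary polynomial of \cite{Dob} and of the confluent Vandermonde determinant of Cantor and Straus \cite{CS}, with real weights instead of multiplicities.

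\begin{proposition}\label{prop:energy}
Let $Z_1,\ldots,Z_n$ be distinct orbits, each of cardinality $D$. Let $x_1,\ldots,x_n\geq0$ and $T\geq\max(2,D)$. Then
$$\frac1D\sum_{i\neq j}x_ix_j\langle Z_i,Z_j\rangle\leq2\log T\sum_ix_i^2+\Big(\sum_ix_i\Big)\sum_jx_j\Big(2\h(Z_j)+\frac1T\Big).$$
\end{proposition}

\begin{proof}
Distinct orbits are disjoint. Let $K$ be a number field containing all of them, give each $z\in Z_i$ the weight $x_z=x_i$, and put $S=\sum_ix_i$. Multiply \eqref{eq:product} by $x_zx_w$ and sum over the ordered pairs $z\neq w$. Since $\delta_v\leq1$ at the finite places, we may discard there the pairs lying in the same orbit. We obtain
$$\sum_{i\neq j}x_ix_j\langle Z_i,Z_j\rangle\leq\sum_{z\neq w}x_zx_w(\h(z)+\h(w))+\sum_{v\mid\infty}n_v\sum_{z\neq w}x_zx_w\log\delta_v(z,w).$$
The first sum on the right is at most $2DS\sum_jx_j\h(Z_j)$. By Lemma \ref{lem:arch} with $t=2/T^2$, the second is at most
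$$\frac{(DS)^2}{T^2}+2D\log T\sum_ix_i^2.$$
Dividing by $D$ and using $D\leq T$ gives the result.
\end{proof}

The lower bounds come from three congruences. The first is a relative form of Dobrowolski's, and the third rests on a congruence of Amoroso and Dvornicich \cite{ADv}; compare \cite{AZ,ADe}.

\begin{lemma}\label{lem:cong}
Let $Z$ be a reduced orbit of cardinality $D$ and conductor $f$, and let $p$ be an odd prime.
\begin{enumerate}
\item If $e_p(Z)=1$, there is an orbit $W_p$ of cardinality $D$ such that
$$\h(W_p)=p\h(Z)\quad\text{and}\quad\langle Z,W_p\rangle_p\geq D\log p.$$
\item If $g\in I_p$ and $gZ\neq Z$, then $\langle Z,gZ\rangle_p\geq D(\log p)/e_p(Z)$.
\item If $p\mid f$ and $\tau,\tau'\in H_p$ satisfy $\tau Z^p\neq\tau'Z^p$, then $\langle\tau Z^p,\tau'Z^p\rangle_p\geq D\log p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in a number field containing $\mu_{pf}$ and the orbits involved. It is enough to prove the corresponding inequality at each place $v\mid p$. For a Galois conjugate $Y$ of $Z$, we divide $F_Y$ by a coefficient of largest absolute value at $v$. We call the result a \emph{normalized equation} of $Y$. It lies in $L_Z[X]$ and has norm $1$. The decomposition group of $p$ preserves $|\cdot|_v$ on $\Q(\mu_f)$.

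(1) Here $p\nmid f$. Let $\sigma$ be the Frobenius automorphism of $\Q(\mu_f)$ at $p$, and put $Y=\sigma^{-1}Z$ and $W_p=Y^p$. By (i), the orbit $W_p$ has cardinality $D$. Its height is $p\h(Z)$, so it differs from $Z$. Let $F$ be a normalized equation of $Y$. Then $\sigma F$ has norm $1$ and its set of roots is $Z$. Every coefficient $b$ of $F$ satisfies $|\sigma(b)-b^p|_v\leq1/p$, and therefore
$$|(\sigma F)(X^p)-F(X)^p|_v\leq1/p.$$
Evaluating at $y\in Y$ gives $|(\sigma F)(y^p)|_v\leq p^{-1}\max(1,|y^p|_v)^D$. By \eqref{eq:gauss}, this means that $\prod_{z\in Z}\delta_v(z,y^p)\leq1/p$. Multiply over $y\in Y$.

(2) Let $F$ be a normalized equation of $Z$. The automorphism $g$ acts trivially on the residue field of $L_Z$ at $v$, and a uniformizer of $L_Z$ at $v$ has absolute value $p^{-1/e_p(Z)}$. Hence $|F-gF|_v\leq p^{-1/e_p(Z)}$, and Lemma \ref{lem:close} applies.

(3) Put $Y=\tau'Z$ and $\rho=\tau\tau'^{-1}$. We first check that
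\begin{equation}\label{eq:power}
|\rho(b)^p-b^p|_v\leq1/p\quad\text{for all }b\in\Q(\mu_f)\text{ with }|b|_v\leq1.
\end{equation}
Let $\zeta$ generate $\mu_f$. If $b\in\Z[\zeta]$, then $b^p$ is congruent modulo $p\Z[\zeta]$ to an element of $\Z[\zeta^p]$, and $\rho$ fixes this ring. So \eqref{eq:power} holds on $\Z[\zeta]$. A general $b$ is a quotient $b'/b''$ with $b',b''\in\Z[\zeta]$ and $|b''|_v=|\rho(b'')|_v=1$, and \eqref{eq:power} follows.

Let $F=\sum_ib_iX^i$ be a normalized equation of $Y$, and define $G$ by
$$G(X^p)=\prod_{\eta\in\mu_p}F(\eta X)=b_D^p\prod_{y\in Y}(X^p-y^p).$$
Then $|G|_v=1$, and the roots of $G$ are the $D$ elements of $Y^p$. If the $b_i$ are regarded as indeterminates, the product over $\eta$ has coefficients in $\Z[b_0,\ldots,b_D]$. It is congruent to $F(X)^p$ modulo the prime of $\Z[\mu_p]$ above $p$, and hence to $\sum_ib_i^pX^{pi}$ modulo $p$. So the $i$-th coefficient of $G$ has the form $b_i^p+pQ_i(b_0,\ldots,b_D)$, where $Q_i$ has integer coefficients. By \eqref{eq:power} we get $|G-\rho G|_v\leq1/p$. We conclude by Lemma \ref{lem:close}.
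\end{proof}

For the next three statements, fix a reduced orbit $Z$ of cardinality $D$ and a real number $\ell\geq\max(1,\log D)$. We write
$$e_p=e_p(Z)\quad\text{and}\quad M=\h(Z)+e^{-\ell}.$$
Let $B\geq1$, and let $Z_i$ be distinct orbits of cardinality $D$ and height at most $B\h(Z)$. Proposition \ref{prop:energy} with $T=e^\ell$ gives
\begin{equation}\label{eq:master}
\frac1D\sum_{i\neq j}x_ix_j\langle Z_i,Z_j\rangle\leq2\ell\sum_ix_i^2+2BM\Big(\sum_ix_i\Big)^2.
\end{equation}

We first treat a single prime with large ramification.

\begin{proposition}\label{prop:large}
Let $p$ be an odd prime with $e_p>1$, and suppose that the number $n$ of Lemma \ref{lem:many} is at least $5\ell$. Then $M\geq1/(8p)$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:master} to the $n$ orbits $\tau Z^p$, with $B=p$ and all weights equal to $1$. By Lemma \ref{lem:cong}(3),
$$n(n-1)\log p\leq2\ell n+2pMn^2.$$
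Since $\log p\geq1$ and $2\ell\leq(n-1)/2$, we obtain $2pMn\geq(n-1)/2\geq n/4$.
\end{proof}

In the other two cases, $Z$ is close to many orbits which need not be close to each other.

\begin{lemma}\label{lem:star}
Let $B\geq1$, and let $Y_1,\ldots,Y_n$ be distinct orbits, different from $Z$, of cardinality $D$ and height at most $B\h(Z)$. Suppose that $\langle Z,Y_i\rangle\geq Da_i$, where $a_i\geq0$ and $\sum_ia_i^2\geq8\ell^2$. Then
$$M\geq\frac{\ell^3}{B\,(\sum_ia_i)^2}.$$
\end{lemma}

\begin{proof}
Put $S_1=\sum_ia_i$ and $S_2=\sum_ia_i^2$. In \eqref{eq:master}, give $Z$ the weight $1$ and $Y_i$ the weight $a_i/(2\ell)$. Keeping on the left only the pairs that involve $Z$, we find
$$\frac{S_2}{\ell}\leq2\ell+\frac{S_2}{2\ell}+2BM\Big(1+\frac{S_1}{2\ell}\Big)^2.$$
As $S_2\geq8\ell^2$, the last term is at least $2\ell$. Also $S_1\geq S_2^{1/2}\geq2\ell$, so $1+S_1/(2\ell)\leq S_1/\ell$. The lemma follows.
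\end{proof}

\begin{proposition}\label{prop:small}
Let $\cQ$ be a set of odd primes not exceeding $x$, let $E\geq1$, and put $S=\sum_{p\in\cQ}\log p$.
\begin{enumerate}
\item If $e_p=1$ for all $p\in\cQ$ and $\sum_{p\in\cQ}(\log p)^2\geq8\ell^2$, then $M\geq\ell^3/(xS^2)$.
\item If $2\leq e_p\leq E$ for all $p\in\cQ$ and $\sum_{p\in\cQ}(\log p)^2\geq16E\ell^2$, then $M\geq\ell^3/S^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The orbits $W_p$ of Lemma \ref{lem:cong}(1) differ from each other and from $Z$, because their heights do. Apply Lemma \ref{lem:star} with $a_p=\log p$ and $B=x$.

(2) For $p\in\cQ$, let $\mathcal Y_p$ be the set of the $e_p-1$ orbits $gZ\neq Z$ with $g\in I_p$. These sets may overlap. Let $Y_1,\ldots,Y_n$ be the distinct elements of their union, and put
$$a_i=\sum_{p\in\cQ:\ Y_i\in\mathcal Y_p}\frac{\log p}{e_p}.$$
Summing Lemma \ref{lem:cong}(2) over $p$ gives $\langle Z,Y_i\rangle\geq Da_i$. Moreover
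$$\sum_ia_i=\sum_{p\in\cQ}\frac{e_p-1}{e_p}\log p\leq S$$
and
$$\sum_ia_i^2\geq\sum_{p\in\cQ}\frac{e_p-1}{e_p^2}(\log p)^2\geq\frac1{2E}\sum_{p\in\cQ}(\log p)^2\geq8\ell^2.$$
All the $Y_i$ have height $\h(Z)$, so Lemma \ref{lem:star} applies with $B=1$.
\end{proof}

The three cases combine into an explicit criterion, whose hypothesis concerns only rational primes.

\begin{proposition}\label{prop:criterion}
Let $\ell\geq25$, $x\leq\ell^4$ and $E\geq1$. Let $\cP$ be a set of primes in $[5\ell,x]$ such that
\begin{enumerate}[(a)]
\item for $p\in\cP$, every divisor of $p-1$ is at most $E$ or at least $5\ell$;
\item $\sum_{p\in\cP}(\log p)^2\geq24E\ell^2$.
\end{enumerate}
Then every $\alpha\in\bQ^\times\setminus\mu$ with $\log D(\alpha)\leq\ell$ satisfies
$$D(\alpha)\h(\alpha)\geq\frac1{100\,x\ell}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduced}, there is a reduced orbit $Z$ with $\log\#Z\leq\ell$ and $\h(Z)=D(\alpha)\h(\alpha)$. With the notation above, we claim that $M\geq1/(81x\ell)$.

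Suppose first that $e_p>E$ for some $p\in\cP$. By Lemma \ref{lem:many}, the corresponding number $n$ is either $p$ or a divisor of $p-1$ larger than $E$. In both cases $n\geq5\ell$, and Proposition \ref{prop:large} gives $M\geq1/(8x)$.

We may now assume that $e_p\leq E$ for all $p\in\cP$. Suppose that the primes with $e_p=1$ contribute at least $8\ell^2$ to the sum in (b), and let $\cQ$ be a minimal set of them with this property. Since $\log x\leq4\log\ell\leq\ell$, we have
$$\sum_{p\in\cQ}\log p\leq\sum_{p\in\cQ}(\log p)^2\leq8\ell^2+(\log x)^2\leq9\ell^2.$$
Proposition \ref{prop:small}(1) gives $M\geq1/(81x\ell)$.

In the remaining case, the primes with $2\leq e_p\leq E$ contribute at least $16E\ell^2$. Proposition \ref{prop:small}(2) and Chebyshev's bound $\sum_{p\leq x}\log p\leq2x$ give
$$M\geq\frac{\ell^3}{4x^2}\geq\frac1{4x\ell}.$$

This proves the claim. For $\ell\geq25$ we have $e^\ell\geq500\ell^5\geq500x\ell$, and so
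$$\h(Z)=M-e^{-\ell}\geq\Big(\frac1{81}-\frac1{500}\Big)\frac1{x\ell}\geq\frac1{100\,x\ell}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
For $\ell\geq25$, put
$$x=\ell^{2/\theta}\quad\text{and}\quad E=x^{1-\theta}.$$
Then $x\leq\ell^4$ and $E\ell^2=x$. Let $\cP$ be the set of primes $p\in(x^{3/4},x]$ with $P^+(p-1)>p^\theta$.

Take $p\in\cP$ and set $q=P^+(p-1)$. Then
$$p>q>x^{3\theta/4}=\ell^{3/2}\geq5\ell.$$
A divisor of $p-1$ is either a multiple of $q$, or a divisor of $(p-1)/q<p^{1-\theta}\leq E$. Hence condition (a) of Proposition \ref{prop:criterion} holds.

Since $\theta$ is admissible, there is $c_0>0$ such that, for large $x$,
$$\sum_{p\in\cP}(\log p)^2\geq\Big(\frac{c_0x}{\log x}-x^{3/4}\Big)\Big(\frac34\log x\Big)^2\geq24x.$$
So condition (b) holds for all $\ell\geq\ell_0$, where $\ell_0\geq25$ depends only on $\theta$.

Given $\alpha$ with $D(\alpha)=D$, take $\ell=\max(\ell_0,\log D)$. Then $\ell\leq2\ell_0\log2D$, and Proposition \ref{prop:criterion} yields
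$$D\h(\alpha)\geq\frac1{100\,\ell^{1+2/\theta}}\geq\frac1{100\,(2\ell_0\log2D)^{1+2/\theta}}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\theta\in(1/2,1)$ with $2/\theta\leq2+\varepsilon$. It is admissible by Theorem \ref{thm:PD}. Theorem \ref{thm:transfer} then gives the bound, after adjusting the constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:factors}]
The heights of the roots of $F$, counted with multiplicity, add up to at most $m(F)$. The roots of each factor under consideration form an orbit $Z$ with $\#Z\leq n$. By Theorem \ref{thm:main}, this orbit contributes $\h(Z)\geq c(\varepsilon)(\log2n)^{-3-\varepsilon}$ to the sum.
\end{proof}

\begin{remark}\label{rem:SG}
The Hardy--Littlewood conjecture predicts that, for some $c_0>0$ and all large $x$, at least $c_0x/(\log x)^2$ primes $p\leq x$ have $(p-1)/2$ prime. Assume this. Take $E=2$ and $x=C\ell^2$, and let $\cP$ consist of these primes in $(x^{3/4},x]$. If $C$ is large in terms of $c_0$, Proposition \ref{prop:criterion} applies for all large $\ell$. It gives Theorem \ref{thm:main} with $\varepsilon=0$.
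\end{remark}

\appendix

\section{The Archimedean inequality}

This appendix proves the estimate used at the infinite places in Proposition \ref{prop:energy}. It is a weighted form of the classical upper bound for a discriminant in terms of the Mahler measure. Similar regularizations are standard in the study of small points; see \cite{FRL}.

\begin{lemma}\label{lem:arch}
Let $z_1,\ldots,z_n\in\C$ be distinct, let $x_1,\ldots,x_n\geq0$, and let $0<t\leq1$. Then
$$\sum_{i\neq j}x_ix_j\log\frac{|z_i-z_j|}{\max(1,|z_i|)\max(1,|z_j|)}\leq\frac t2\Big(\sum_ix_i\Big)^2+\log\frac2t\,\sum_ix_i^2.$$
\end{lemma}

\begin{proof}
We may assume that all the weights are positive. Denote the left-hand side by $\Phi$. As a function of $z_1$, and up to an additive constant, it equals
$$2x_1\sum_{j>1}x_j\log|z_1-z_j|\ \text{ if }|z_1|\leq1,\qquad
2x_1\sum_{j>1}x_j\log|1-z_j/z_1|\ \text{ if }|z_1|\geq1.$$
The first expression is subharmonic in $z_1$, and the second is subharmonic in $1/z_1$. By the maximum principle, we can move $z_1$ to the unit circle without decreasing $\Phi$. The points stay distinct, since $\Phi$ stays finite. Doing this for each point in turn, we may assume that $|z_i|=1$ for all $i$.

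Put $r=e^{-t}$. The identity $|1-rz_i\overline{z_j}|^2=(1-r)^2+r|z_i-z_j|^2$ gives
$$\log|z_i-z_j|\leq\frac t2+\log|1-rz_i\overline{z_j}|.$$
Summing over $i\neq j$, and adding and subtracting the diagonal terms, we get
$$\Phi\leq\frac t2\Big(\sum_ix_i\Big)^2+\log\frac1{1-r}\,\sum_ix_i^2+\sum_{i,j}x_ix_j\log|1-rz_i\overline{z_j}|.$$
The last sum can be written in terms of the Fourier coefficients of the measure with mass $x_i$ at $z_i$:
$$\sum_{i,j}x_ix_j\log|1-rz_i\overline{z_j}|=-\sum_{k\geq1}\frac{r^k}{k}\Big|\sum_ix_iz_i^k\Big|^2\leq0.$$
Finally, $1-r\geq t/2$ because $0<t\leq1$.
\end{proof}

\end{document}
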